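# Exact exponents for entropic order and low temperature entropy in a short-range ±J Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The droplet theory of the two-dimensional ±J spin glass ties both its zero temperature order and its heat capacity to one entropy exponent $\theta_S$. We prove these relations, with matching upper and lower bounds, for a square lattice ±J model whose couplings have a finite range of dependence. Here $\theta_S=7/8$. Rigid clusters are finite, yet the spin glass correlation approaches a positive limit as $r^{-7/8}$. The spectrum is gapped, yet the thermal entropy grows as $T^{9/7}$. For independent couplings we do not obtain the exponents, but we prove that the thermal exponent equals one defined by ground states alone.

---

A frustrated magnet with discrete couplings can have exponentially many ground states. Entropy can then decide both the order at zero temperature and the cost of the first thermal excitations. The standard example is the Edwards–Anderson model [1] on the square lattice,
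$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}s_is_j,\qquad J_{ij}=\pm1 .$$
Its energy levels differ by multiples of 4, and its specific heat $C$ was long fitted to activated forms [2,3], until Jörg *et al.* argued for algebraic scaling [4].

Thomas, Huse and Middleton [5] adapted droplet theory [6] to this model. They took zero-energy droplets of size $\ell$ to have entropy $\ell^{\theta_S}$, and the rigidly correlated spins to form fractal clusters [7]. For the $T=0$ correlation $G_0(r)=\mathbb E\langle s_xs_y\rangle_0^2$, with $r=|x-y|$ and $\mathbb E$ the disorder average, they predicted
$$G_0(\infty)>0,\qquad G_0(r)-G_0(\infty)\sim r^{-\theta_S},\qquad C\sim T^{2/\theta_S-1}. \tag{1}$$
Their numerics gave $\theta_S\approx0.50$, and later simulations support an algebraic crossover [8]. We know of no published proof of these relations for a short-range model in two dimensions.

In this Letter we prove them for one such model. Let $\Delta s(T)=\int_0^T C\,dT'/T'$ be the mean entropy per spin above the ground state value. Bounds on $\Delta s$ apply to both its upper and its lower infinite-volume limit.

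**Theorem 1.** *There is a periodic, gauge invariant distribution of couplings $J_{ij}=\pm1$ on the square lattice, with a finite range of dependence, for which the following hold. Correlations are taken between reference spins, one in each unit cell.*

1. *Zero-energy droplets of size $\ell$ around a reference spin have entropy $\ell^{7/8+o(1)}$, with probability tending to one.*
2. *All rigid clusters are finite. Two spins at distance $r$ are rigidly correlated with probability $r^{-5/24+o(1)}$.*
3. *$G_0(\infty)>0$, and $G_0(r)=G_0(\infty)+r^{-7/8+o(1)}$.*
4. *$\Delta s(T)=T^{9/7+o(1)}$ as $T\to0$.*

Since $2/(7/8)-1=9/7$, this is Eq. (1), with the specific heat in integrated form. The couplings are not independent, so Theorem 1 falls short of proving Eq. (1) for the ensemble simulated in Ref. [5]. For that ensemble we have an exact reduction. Let $S(T)$ be the entropy of a sample of $N$ spins and $S_0(J)$ its ground state entropy. Let $J^R$ denote $J$ with the bonds in $R$ negated, and set
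$$\Psi(\mu)=\max_R\,\bigl[S_0(J^R)-S_0(J)-\mu|R|\bigr].$$

**Theorem 2.** *For every $\pm1$ square lattice sample with fixed boundary spins, and every $T>0$,*
$$\Psi(4/T)\le S(T)-S_0\le 2\Psi\bigl(1/(2T)\bigr)+8Ne^{-1/(2T)}. \tag{2}$$

The droplet picture and its crossover length are due to Ref. [5]. Ordering by entropy goes back to Ref. [9], and was seen in a diluted spin glass in Ref. [10]. Our thermal estimate along a single interface is an Imry–Ma argument for a random-field chain [11]. Below, $c$ denotes positive constants, $\beta=1/T$, and $\lesssim$ and $\asymp$ hide constant factors.

**Construction of the model** Label the plaquettes by points of $\mathbb Z^2$, so that bonds are edges of this dual lattice. A sample is the grid $[0,L]^2$. Its $N=L^2$ faces carry spins, and the outer face carries a fixed spin. A configuration is specified by its set $F$ of unsatisfied bonds and has energy $2|F|$, up to a constant. The possible sets $F$ are those with odd degree exactly at the frustrated plaquettes [12].

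Cover the plane with a brick wall of $40\times20$ bricks, shifting alternate rows by 20. The joints form a hexagonal lattice with edges of length 20. Color the bricks black or white independently with probability $1/2$, which is critical site percolation on the triangular lattice. In a finite sample, color white every brick not lying well inside it.

The boundaries between colors are disjoint cycles, which we call *interfaces* and orient with black on the left. An interface $\gamma$ has an even number $n=n_\gamma$ of edges. The reference spins sit next to the brick centers.

Thicken each interface to the ribbon of points within $\ell^\infty$ distance 2 of it. On each of the ribbon's two boundary curves, put a *bead* at every point of $2\mathbb Z^2$.

Next add one *bump* on each side of each edge. Measure position along the edge from 0 to 20, and choose $p\in\{8,10\}$ by an independent fair coin. Replace the bead at $p$ by two beads at $p\pm1$, displaced one unit away from the ribbon. In local coordinates the bump consists of the four beads
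$$(p-2,0),\quad(p-1,1),\quad(p+1,1),\quad(p+2,0).$$

Each interface now carries two *necklaces*. Consecutive beads are at lattice distance 2, and all other pairs of beads are at distance at least 4. A *link* between consecutive beads is realized by one shortest path if it is straight and by two if it is diagonal. The only diagonal links are the first and third links of each bump.

The beads can be labeled alternately 0 and 1 by a local rule. Give an undisplaced bead $b$ the parity of $(b_1+b_2)/2+(v_1+v_2)/20$, where $v$ is the interface vertex between the bumps preceding and following $b$. This parity changes across each straight link between such beads, and across each three-link bump, so it extends to an alternating labeling.

Each necklace therefore has exactly two perfect matchings. Call $\tau=+$ the one that joins each 0-bead to its successor, and $\tau=-$ the other. Set $J_{ij}=-1$ along one path for each link of the $+$ matchings, going horizontally first on diagonal links. Set $J_{ij}=+1$ elsewhere. Finally, apply an independent uniform gauge transformation, which affects none of the quantities studied here.

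The frustrated plaquettes are exactly the beads. Each coupling is $\pm1$ with equal probability and is a local function of independent variables, so the range of dependence is finite.

**Ground states, droplets, and rigid clusters** Let $\nu$ be the number of beads. No edge touches two beads, so $|F|\ge\nu$. Equality requires one edge at each bead and no others. The far end of such an edge has even degree, so it must be shared with a consecutive bead. A ground state is thus a matching $\tau$ on each necklace, with a choice of path for each occupied diagonal link.

The two diagonal links of bump $i$ belong to the same matching, say $\eta_i$. Changing $p$ reverses $\eta_i$, so the $\eta_i$ are independent fair signs. With $W=\sum_{i=1}^n\eta_i$, matching $\tau$ has degeneracy $2^{n+\tau W}$. At $T=0$ the necklaces are independent, and
$$\langle\tau\rangle_0=\tanh(W\ln2). \tag{3}$$
Reversing $\tau$ flips the spins inside the necklace. This is a zero-energy droplet with entropy difference $2|W|\ln2$. Apart from single spins at diagonal links, all ground state flips are composed of these.

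We use three known facts about critical site percolation on the triangular lattice. Write $D(x,r)$ for a disk.

- **(P1)** An interface crosses an annulus with radii $\rho<r$ with probability $\lesssim(\rho/r)^c$. A large annulus of ratio 2 contains a circuit of a given color with probability at least $c$. The number of interfaces of diameter at least $r$ that meet a disk of radius $O(r)$ has moments bounded uniformly in $r$. These are standard consequences of the RSW and BK inequalities [13].
- **(P2)** A given edge lies on an interface reaching distance $r$ with probability $\pi(r)=r^{-1/4+o(1)}$. Two bricks at distance $r$ lie in one cluster with probability $r^{-5/24+o(1)}$ [14].
- **(P3)** Take a smooth Jordan domain dilated by $\rho$, with one boundary arc black and the other white. Rescale the interface between the arc endpoints by $\rho$, and traverse it at a suitable constant speed of $\rho^{7/4+o(1)}$ edges per unit time. It then converges in law, in the uniform metric, to a continuous curve (Ref. [15], Theorem 1.4).

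By Eq. (3), two reference spins are rigidly correlated exactly when no interface separates them, that is, when their bricks lie in one cluster. By (P1), every spin is surrounded by infinitely many interfaces. With (P2), this proves part 2.

For the other parts we need to know that large interfaces are long. We claim that for small $\epsilon>0$, outside an event of probability $\lesssim e^{-cr^\epsilon}$,
$$n_\gamma\ge r^{7/4-3\epsilon}\quad\text{for all }\gamma\text{ of diameter}\ge r\text{ that meet }D(x,2r). \tag{4}$$

Consider an interface arc crossing a $\rho\times3\rho$ rectangle in the short direction. Take a smooth domain with two straight sides running the length of the rectangle and lying within its width. Color one side black and the other white. Some part of the arc passes between these sides. Its black bricks connect to the black side and its white bricks to the white side, so it is part of the interface in (P3).

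Uniform convergence to a continuous curve implies that, with probability tending to one, all stretches of $\rho^{7/4-\epsilon}$ edges of that interface have diameter $o(\rho)$. So the rectangle has a crossing with so few edges only with probability $o(1)$.

Now tile the plane with squares of side $\rho=r^{1-\epsilon}$. Call a square bad if one of the four $\rho\times3\rho$ rectangles forming the annulus around it has such a crossing. An interface violating Eq. (4) visits only bad squares, and so yields a path of at least $cr^\epsilon$ of them. Badness has finite range and probability $o(1)$. A Peierls count of paths proves the claim.

In the other direction, the mean number of edges in $D(x,8r)$ on interfaces of diameter at least $r$ is $r^{7/4+o(1)}$, by (P2). Markov's inequality and Eq. (4) show that interfaces of size $\ell$ around $x$ have $n=\ell^{7/4+o(1)}$ with probability tending to one. Their number is tight, and $|W|=n^{1/2+o(1)}$ in probability. This proves part 1.

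**Order from entropy** Up to a gauge sign, $s_xs_y$ is the product of $\tau$ over the necklaces separating $x$ from $y$. Define
$$a(n)=-2\ln\mathbb E\tanh^2(W\ln2),$$
where the factor 2 counts the two necklaces of an interface. The local limit theorem gives $a(n)\asymp n^{-1/2}$.

Let $A_x$ be the sum of $a(n_\gamma)$ over interfaces surrounding $x$, and $A_{xy}$ the sum over those surrounding both points. Only finitely many interfaces separate $x$ from $y$, so the infinite-volume limit exists. Averaging over the coins gives
$$G_0(r)=\mathbb E\,e^{-A_x-A_y+2A_{xy}}. \tag{5}$$

Let $A_x^{>\rho}$ be the part of $A_x$ due to interfaces not contained in $D(x,\rho)$. Group these by their maximal distance from $x$, in ranges $[2^j,2^{j+1})$. The number in each group has bounded moments by (P1), and Eq. (4) bounds their lengths. Summing over $j$ gives
$$\|A_x^{>\rho}\|_2\le\rho^{-7/8+o(1)}. \tag{6}$$
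In particular $\mathbb EA_x<\infty$, so $q=\mathbb Ee^{-A_x}>0$. Equation (5) splits as
$$G_0(r)-q^2=\mathbb E\bigl[e^{-A_x-A_y}(e^{2A_{xy}}-1)\bigr]+\operatorname{Cov}(e^{-A_x},e^{-A_y}). \tag{7}$$

The first term is at most $2\mathbb EA_{xy}\le2\mathbb EA_x^{>r/2}\le r^{-7/8+o(1)}$.

For a lower bound, note that with probability at least $c$ there is a black circuit around $x$ between radii $2r$ and $4r$, and a white one between $4r$ and $8r$. An interface between them surrounds both points. By Markov's inequality we may also require that it have at most $r^{7/4+\epsilon}$ edges and that $A_x+A_y$ be below a large constant, while keeping the probability above $c/2$. So the first term is $r^{-7/8+o(1)}$.

It remains to show that the covariance is smaller. Put
$$X_x^\rho=e^{-(A_x-A_x^{>\rho})},\qquad Y_x=X_x^{r/3}-e^{-A_x}.$$
Then $X_x^\rho$ depends only on bricks meeting $D(x,\rho)$, and $0\le Y_x\le A_x^{>r/3}$. Since $X_x^{r/3}$ and $X_y^{r/3}$ are independent, the covariance equals
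$$-\operatorname{Cov}(Y_x,X_y^{r/3})-\operatorname{Cov}(X_x^{r/3},Y_y)+\operatorname{Cov}(Y_x,Y_y).$$
By Eq. (6), the last term has magnitude at most $r^{-7/4+o(1)}$. In the first term, replacing $X_y^{r/3}$ by $X_y^{\sqrt r}$ costs at most $r^{-7/8-7/16+o(1)}$.

Resample the bricks meeting $D(y,\sqrt r)$, changing $Y_x$ to $Y_x'$. Then
$$\operatorname{Cov}(Y_x,X_y^{\sqrt r})=\mathbb E[(Y_x-Y_x')X_y^{\sqrt r}].$$
The difference vanishes unless, in one of the two colorings, an interface surrounding $x$ touches a resampled brick. Such an interface crosses the annulus around $y$ from radius $2\sqrt r$ to $r/2$, which has probability $\lesssim r^{-c}$. The Cauchy–Schwarz inequality and Eq. (6) bound this covariance by $r^{-7/8-c/2+o(1)}$. The second term is symmetric.

This proves part 3, with $G_0(\infty)=q^2$. Notably, the much slower power $r^{-5/24}$ of the rigid correlations does not appear in $G_0$.

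**Crossover to thermal excitations** Let $Z$ be the partition function and $E_0$ the ground state energy. Define $\phi(\beta)=\ln(Ze^{\beta E_0})-S_0$. This function is nonnegative, decreasing and convex, and $S(T)-S_0=\phi-\beta\phi'$. Hence
$$\phi(\beta)\le S(T)-S_0\le2\phi(\beta/2). \tag{8}$$
We show that for any fixed coloring and all small $T$, the average over coins obeys
$$T\!\!\sum_{\gamma:\,n_\gamma\ge300\beta^2}\!\!n_\gamma\;\lesssim\;\mathbb E\phi\;\lesssim\;T\sum_\gamma n_\gamma e^{-c\beta^2/n_\gamma}+Ne^{-\beta/2}. \tag{9}$$
The crossover is therefore at $n\asymp T^{-2}$. This corresponds to the length $T^{-8/7}=T^{-1/\theta_S}$, as proposed in Ref. [5].

*Lower bound.* A *rung* is the path of four bonds joining the two beads at position 4 of an interface edge. Set $m=\lceil100\beta^2\rceil$. On each interface with $n\ge2m$, choose $\lfloor n/2m\rfloor$ separated segments, each running from a rung to the rung $m$ edges later.

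Starting from given matchings, *switch* a segment by exchanging occupied and empty links along both of its necklaces and adding the two end rungs. All degree parities are preserved. Each necklace gains at most one link, so $|F|$ grows by at most $2+2+8$ and the energy by at most 24.

The number of path choices is multiplied by $4^{-\tau w-\tau'w'}$, where $w,w'$ are the sums of the $\eta_i$ along the two sides of the segment. The rungs identify the switched segments, and the gaps identify the original matchings, so no configuration is counted twice. Jensen's inequality gives
$$\phi\ge\sum_{\rm segments}\bigl\langle\ln\bigl(1+e^{-24\beta}4^{-\tau w-\tau'w'}\bigr)\bigr\rangle_0 .$$

Each necklace has at least $m$ coins outside the segment. By the central limit theorem, with probability at least $c$ we have $\sqrt m\le w\le2\sqrt m$ and $W\le0$, and likewise on the other necklace. Then $\tau=\tau'=-$ has ground state probability at least $1/4$. For these signs the logarithm exceeds $3\beta$, because $4^{2\sqrt m}>e^{27\beta}$. Each segment contributes at least $c\beta$ on average, and there are at least $n/4m$ segments. This proves the lower bound.

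*Upper bound.* Let $|F|=\nu+k$. Every bead has degree 1 or 3. Remove all edges that touch no bead, and two edges at each bead of degree 3. The removed set $R$ has $k$ edges, and one edge remains at each bead.

Call a remaining edge, and its bead, *loose* if its far end meets no other remaining edge. These far ends are exactly the non-bead plaquettes of odd degree in $R$. Each neighbors at most two beads. Given $R$, there are thus at most $2k$ loose edges and at most $4^k$ ways to choose them. The other remaining edges match the other beads along links.

A necklace without loose beads has its ground state number of completions, which is at least $2^{n+|W|}$. Suppose instead that it has $j\ge1$ loose beads. They cut it into $j$ pieces, and on each piece the matching is forced and agrees with $\tau=+$ or $\tau=-$. Assign either sign to a piece without beads.

Give each bump the sign $\tau_i$ of the piece containing its midpoint. This cyclic sequence has $u(\tau)\le j$ sign changes. A bump without loose beads has $2^{1+\tau_i\eta_i}$ path choices. At most $j$ other bumps have at most 4 choices each. Relative to the ground state number, the completions therefore number at most $2^{\Gamma+(2+\beta)j}$, where
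$$\Gamma=\max_{(\tau_i)}\Bigl[\sum_i\tau_i\eta_i-|W|-\beta u(\tau)\Bigr]\ge0 .$$
Multiply over necklaces and sum over $R$. There are at most $4N$ bonds, so
$$e^{\phi}\le2^{\sum\Gamma}\sum_R\bigl(64\cdot4^\beta e^{-2\beta}\bigr)^{|R|}\le2^{\sum\Gamma}\bigl(1+64e^{-\beta/2}\bigr)^{4N}. \tag{10}$$

To bound $\Gamma$, put $h=\lfloor\beta/4\rfloor$. Mark the times at which the walk $\eta_1+\dots+\eta_i$ has moved by $h$ since the previous mark, starting from time 0. Let $K$ be the number of marks in $\{1,\dots,n\}$.

Over an interval containing $K'$ marks, the walk changes by at most $h(K'+2)$. A cyclic run of constant $\tau_i$ consists of at most two intervals, so it contributes at most $hK'+\beta$. If $u\ge1$ there are exactly $u$ runs, while $u=0$ gives no positive gain. Hence $\Gamma\le hK$.

Orthogonality of the walk's increments between marks gives $\mathbb EK\le n/h^2$. The maximal Hoeffding inequality and the strong Markov property also give $\mathbb EK\le2e^{-h^2/2n}(1+n/h^2)$. Together these imply
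$$\mathbb E\Gamma\lesssim(n/h)\,e^{-h^2/4n}.$$
Inserting this in Eq. (10) completes the proof of Eq. (9).

**Specific heat** Let $n_e$ be the length of the interface through a given hexagonal edge $e$, or zero if there is none. Then
$$\mathbb P(n_e\ge t)=t^{-1/7+o(1)}. \tag{11}$$

For the upper bound, two edges at distance $d$ share an interface with probability $\lesssim\pi(d/3)^2$, by independence of disjoint disks. Markov's inequality, applied to interfaces that stay within distance $r$, gives
$$\mathbb P(n_e\ge t)\le\pi(r)+r^{3/2+o(1)}/t.$$
Take $r=t^{4/7}$.

For the lower bound, (P1) shows that interfaces of diameter at least $r$ and length below $t$ cover a mean fraction $O(t/r^2)$ of the edges. Thus $\mathbb P(n_e\ge t)\ge\pi(r)-O(t/r^2)$. Take $r=t^{4/7+\epsilon}$ and let $\epsilon\to0$.

The event $n_e\ge t$ is local, so the sample boundary does not affect its limiting frequency. In Eq. (9), split the upper sum at $n=\beta^{2-\epsilon}$. The shorter interfaces contribute $O(Ne^{-c\beta^\epsilon})$. Equations (8), (9) and (11) then give
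$$\Delta s=T\,(T^{-2})^{-1/7+o(1)}=T^{9/7+o(1)},$$
which is part 4.

Equation (9) holds for any coloring, and two other choices are instructive. If black bricks have density below $1/2$, then $n_e$ has an exponential tail [13], and $\Delta s\lesssim e^{-c/T}$. The power law therefore needs the critical backbone.

Alternatively, index bricks by lattice coordinates. For each $j\ge0$, reverse the color in the $5^j\times5^j$ blocks where both coordinates have $j$th base-5 digit 2, keeping the blocks that lie well inside the sample. For fixed $j$ there are of order $N5^{-2j}$ interfaces of length of order $5^j$. Now $\theta_S=1/2$, and Eq. (9) gives $\Delta s\asymp T^3$. These are the exponents reported in Ref. [5], although this pattern has long-range correlations.

**Independent couplings** We now prove Theorem 2. A ground state of $J^R$ has energy at most $E_0+4|R|$ under $J$. Hence $\phi(\beta)\ge\Psi(4\beta)$.

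For the reverse bound we use Seymour's theorem [16]. Take a connected bipartite graph with an even number of marked vertices, and consider edge sets with odd degree exactly at those vertices. The minimum size $\nu$ of such a set equals the maximum number of edge-disjoint cuts that each enclose an odd number of marked vertices. Apply this to the dual grid, marking the frustrated plaquettes.

Any configuration with $|F|=\nu+k$ meets each of these $\nu$ cuts. Keep one edge of $F$ in each cut, and let $R$ be the other $k$ edges. Under $J^R$, the same spins have exactly one unsatisfied bond in each cut and none elsewhere. Every other unsatisfied set differs from this one by cycles, and so also meets every cut. The configuration is therefore a ground state of $J^R$. It follows that
$$e^{\phi(\beta)}\le\sum_Re^{S_0(J^R)-S_0(J)-2\beta|R|}\le e^{\Psi(\beta)}(1+e^{-\beta})^{4N}.$$
Equation (8) now yields Eq. (2).

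For independent couplings, and any $\kappa>0$, it follows that $\Delta s=T^{\kappa+o(1)}$ if and only if $\mathbb E\Psi(\mu)/N=\mu^{-\kappa+o(1)}$, with the infinite-volume limit taken first. Suppose that negating the best $\lambda N$ bonds gains one droplet entropy $\ell^{\theta_S}$ per bond, at spacing $\ell=\lambda^{-1/2}$. Maximizing $\lambda^{1-\theta_S/2}-\mu\lambda$ then gives $\kappa=2/\theta_S-1$. The specific heat law thus follows from a single hypothesis about ground state degeneracies, with no assumption about thermal droplets.

**Discussion** The scenario of Ref. [5] holds exactly in a square lattice ±J model with short-range disorder. Energy alone produces only finite fractal clusters. Entropy locks these clusters together, and the same exponent controls both the approach to long range order and the low temperature entropy.

Two limitations remain. We control the integrated specific heat, which fixes the exponent of $C(T)$ if it has one but does not bound $C$ pointwise. Also, our construction relies on correlated frustration, and $7/8$ is not a prediction for independent couplings. For those couplings, long range order at $T=0$ and the power law of $\Psi$ remain unproved.

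**References**

[1] S. F. Edwards and P. W. Anderson, J. Phys. F **5**, 965 (1975).

[2] L. Saul and M. Kardar, Phys. Rev. E **48**, R3221 (1993).

[3] J. Lukic, A. Galluccio, E. Marinari, O. C. Martin and G. Rinaldi, Phys. Rev. Lett. **92**, 117202 (2004).

[4] T. Jörg, J. Lukic, E. Marinari and O. C. Martin, Phys. Rev. Lett. **96**, 237205 (2006).

[5] C. K. Thomas, D. A. Huse and A. A. Middleton, Phys. Rev. Lett. **107**, 047203 (2011); arXiv:1103.1946.

[6] D. S. Fisher and D. A. Huse, Phys. Rev. B **38**, 386 (1988).

[7] A. K. Hartmann, Phys. Rev. B **77**, 144418 (2008).

[8] F. Parisen Toldin, A. Pelissetto and E. Vicari, arXiv:1106.5720; L. A. Fernandez *et al.*, arXiv:1604.04533.

[9] J. Villain, R. Bidaux, J.-P. Carton and R. Conte, J. Phys. (Paris) **41**, 1263 (1980).

[10] M. C. Angelini and F. Ricci-Tersenghi, J. Stat. Mech. P02002 (2011).

[11] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975). For sharp asymptotics of the chain, see O. Collin, arXiv:2403.19626.

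[12] I. Bieche, R. Maynard, R. Rammal and J. P. Uhry, J. Phys. A **13**, 2553 (1980).

[13] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999); M. Aizenman and A. Burchard, Duke Math. J. **99**, 419 (1999).

[14] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001); G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002).

[15] N. Holden, X. Li and X. Sun, *Natural parametrization of percolation interface and pivotal points*, arXiv:1804.07286.

[16] P. D. Seymour, Proc. London Math. Soc. (3) **42**, 178 (1981).
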